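\documentclass[prb,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Prob}{\operatorname{Prob}}
\begin{document}

\title{Exact multifractal symmetry of the lattice Anderson model in the unitary class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact relations between the multifractal exponents of the three-dimensional Anderson model with box disorder and random hopping phases, directly from the lattice Hamiltonian. At the band center they apply to all disorder strengths $W>8.7$, including the transition at $W_c\simeq18.8$. We prove that the exponents of the local density of states obey $x_q=x_{1-q}$ for $-1\leqslant q\leqslant2$, and that they equal the wavefunction exponents $\Delta_q$ for $1/2\leqslant q\leqslant2$. We also prove $\Delta_q\geqslant\Delta_{1-q}$ for $0<q<1/2$ and $\Delta_q\leqslant\Delta_{1-q}$ for $-1\leqslant q<0$. At a critical point with standard dynamical scaling and a positive correlation dimension, the first inequality becomes an equality.
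\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

An eigenstate at the Anderson transition has rare high peaks and large regions of very low intensity. Both are described by the anomalous exponents $\Delta_q$ of its moments, the peaks by $q>1/2$ and the depleted regions by $q<1/2$.\cite{Wegner80,Evers08} The two halves of this multifractal spectrum are expected to carry the same information,
\begin{equation}
\Delta_q=\Delta_{1-q}.
\label{eq:sym}
\end{equation}

Multifractal finite-size scaling has made it possible to test this relation accurately.\cite{Rodriguez11,Ujfalusi15} For the three-dimensional model with random flux, Lindinger and Rodr\'iguez\cite{LR} obtained the critical disorder $W_c=18.824$, the localization length exponent $\nu=1.446$, and $\Delta_q$ for $q\in[-1,2]$. Their spectrum is close to symmetric, but at large $|q|$ the deviations far exceed the confidence intervals. They left open the range of $q$ in which Eq.~\eqref{eq:sym} is exact.

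Equation~\eqref{eq:sym} is due to Mirlin, Fyodorov, Mildenberger and Evers.\cite{Mirlin06} It rests on a symmetry of the local density of states (LDOS) in the nonlinear $\sigma$ model,\cite{Mirlin94,Fyodorov04} which was later traced to a Weyl group and also related to conformal invariance.\cite{Gruzberg11} The mapping to the $\sigma$ model is not controlled at strong disorder, so the argument invokes universality. It also takes the exponents of the LDOS and of single wavefunctions to be equal. An exact counterpart of the symmetry is known for point-contact observables in the Chalker-Coddington network.\cite{Mu26} Related results have been obtained on trees and sparse graphs from cavity equations,\cite{AAT,Baron26,Width26} and violations have been reported in certain random-matrix ensembles.\cite{Bilen21} We know of no proof for the Anderson Hamiltonian on the cubic lattice.

Here we study the Hamiltonian of Ref.~\onlinecite{LR} without approximation. We (i) prove the symmetry of the LDOS exponents on the whole interval $[-1,2]$, (ii) prove that LDOS and wavefunction exponents coincide on $[1/2,2]$, which fixes the sign of any violation of Eq.~\eqref{eq:sym}, and (iii) derive Eq.~\eqref{eq:sym} on $[0,1]$ from the usual scaling hypothesis. Our advance concerns the multifractal spectrum only. We give no new estimate of $\nu$ or $W_c$, and we do not prove that a multifractal critical point exists (see Ref.~\onlinecite{Keating26} on that problem).

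Sections~\ref{sec:model} and \ref{sec:mf} introduce the model and the exponents. In Section~\ref{sec:local}, an average over seven site energies gives the symmetry for $-1/2<q<3/2$. In Section~\ref{sec:flux}, we use the random phases to reach $-1\leqslant q\leqslant2$. Section~\ref{sec:wf} treats the wavefunctions and compares our results with the published data.

\section{The model and its Green function}
\label{sec:model}

On a periodic cubic lattice with $N=L^d$ sites, $d=3$, let
\begin{equation}
H=\sum_x\varepsilon_x\ket{x}\bra{x}-\sum_{x\sim y}e^{i\phi_{xy}}\ket{x}\bra{y},
\end{equation}
where $x\sim y$ denotes nearest neighbors. The energies $\varepsilon_x\in[-W/2,W/2]$ and the bond phases $\phi_{xy}=-\phi_{yx}$ are independent and uniformly distributed. We fix $W$ and an energy $E$ such that
\begin{equation}
W(W-2|E|)>24\pi .
\label{eq:cond}
\end{equation}
This covers $W>8.7$ at $E=0$, and $|E|<7.3$ at the critical disorder $W\simeq18.8$.\cite{Slevin16,LR} By Eq.~\eqref{eq:cond} we can choose a number $g$ with $12\pi/W<g<W/2-|E|$. We write $z=E+i\eta$, with $0<\eta\leqslant\min(1,W/2-|E|-g)$.

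For a set of sites $U$, let $H_U$ be the Hamiltonian with $U$ deleted, $G_U=(H_U-z)^{-1}$ and $D_U=\det(H_U-z)$. For $x\notin U$ we define the vector of cofactors
\begin{equation}
X(U,x)=D_UG_U\ket{x},
\end{equation}
extended by zero on $U$. Since $H$ is bounded, $\|G_U\ket{x}\|$ is bounded below by a positive constant. The Schur complement formula at $x$ gives
\begin{equation}
X(U,x)=D_{U\cup x}\ket{x}-\sum_{y\sim x,\;y\notin U}H_{yx}X(U\cup x,y).
\label{eq:hop}
\end{equation}
In particular, $X(U,x)$ does not depend on $\varepsilon_x$. It is affine in the energy of any other site $y\notin U$, with
\begin{equation}
\partial X(U,x)/\partial\varepsilon_y=X(U\cup y,x).
\label{eq:der}
\end{equation}

We fix a site $o$ and abbreviate $G=G_\emptyset$, $D=D_\emptyset$ and $X=X(\emptyset,o)$. Then
\begin{equation}
G_{oo}=\frac{1}{\varepsilon_o-\zeta},\qquad
\zeta(z)=z+\bra{v}G_{\{o\}}\ket{v},
\label{eq:zeta}
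\end{equation}
where $\ket{v}=\sum_{y\sim o}H_{yo}\ket{y}$ has $\|v\|^2=6$. The quantity $\zeta$ is independent of $\varepsilon_o$.

\section{Multifractal exponents}
\label{sec:mf}

Up to a factor $\pi$, the LDOS with broadening $\eta$ is
\begin{equation}
\rho=\Imag G_{oo}=\sum_j\frac{\eta\,|\psi_j(o)|^2}{(E_j-E)^2+\eta^2}
=\eta\frac{\|X\|^2}{|D|^2},
\label{eq:rho}
\end{equation}
where $E_j$ and $\psi_j$ are the eigenvalues and normalized eigenstates. The spectrum is almost surely simple, because its discriminant is a nonzero polynomial in the site energies. We always have $c\eta\leqslant\rho\leqslant1/\eta$ for a constant $c>0$. The disorder-averaged moments define exponents $x_q$,
\begin{equation}
F_q(\eta)=\av{\rho^q},\qquad F_q(1/N)=L^{-x_q+o(1)}.
\end{equation}

For the wavefunctions we take a box $Q\ni o$ of fixed side $\ell\geqslant1$, with integrated intensities $\mu_j=\sum_{y\in Q}|\psi_j(y)|^2$. We average over the window $I=[E-\eta,E+\eta]$,
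\begin{equation}
P_q(\eta)=\frac1K\Big\langle\sum_{E_j\in I}(N\mu_j)^q\Big\rangle,\qquad K=N\eta .
\end{equation}
The anomalous exponents are defined by
\begin{equation}
P_q=L^{-\Delta_q+o(1)}\quad\text{whenever}\quad \ln^2N\leqslant K=L^{o(1)},
\label{eq:Delta}
\end{equation}
with $\Delta_q=-\infty$ for a divergent moment. The mass exponents are $\tau_q=d(q-1)+\Delta_q$, and $\alpha_q=d\tau_q/dq$. H\"older's inequality makes $\Delta_q$ concave.

Replacing $\eta=1/N$ by $K/N$ changes $\rho$ by at most a factor $K$, so $x_q$ may be computed with the windows in Eq.~\eqref{eq:Delta} as well. For $q>0$, translation invariance shows that $\ell$ affects $P_q$ only by a bounded factor, and we then set $\ell=1$. Statements about exponents presuppose that the exponents exist. The finite-size inequalities behind them need no such assumption.

\section{Local fluctuations of the density of states}
\label{sec:local}

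Our method is to vary a fixed finite set $V$ of energies and phases while freezing all other variables. We write $\av{\cdot}_V$ for the average over $V$, and $[Y]_V$ for the maximum of $\|Y\|$ over $V$.

The notation $A\lesssim B$ means $A\leqslant CB$. The constant may depend on $W$, $E$, the powers involved and the chosen finite sets, but never on $L$, $\eta$ or the frozen variables. We write $A\asymp B$ if the inequality holds both ways. We say that $A\lesssim B$ holds \emph{typically} if, for every $\epsilon>0$, it holds with $V$-probability at least $1-\epsilon$ and a constant $C_\epsilon$ of this kind.

\subsection{The self-energy}

We need a weak-type bound that is standard in the fractional moment method.\cite{AM,AW} Let $A$ be a matrix with $(A-A^\dagger)/2i\leqslant0$, and let $h(t)=\bra{u}(A-t)^{-1}\ket{u}$. For $\kappa>0$,
\begin{equation}
\big|\{t\in\mathbb R:|h(t)|\geqslant\kappa\}\big|\leqslant2\pi\|u\|^2/\kappa .
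\label{eq:weak}
\end{equation}
To see this, note that $\Imag h\geqslant0$ in the upper half plane. The function
\[
\omega=\operatorname{Re}\frac{h}{h+i\kappa}
=\frac{|h|^2+\kappa\Imag h}{|h|^2+2\kappa\Imag h+\kappa^2}
\]
is therefore harmonic there and lies in $[0,1]$. It is at least $1/2$ where $|h|\geqslant\kappa$. Since $y\,\omega(iy)\to\|u\|^2/\kappa$ as $y\to\infty$, Poisson's formula gives $\int\omega(t)\,dt=\pi\|u\|^2/\kappa$, and Eq.~\eqref{eq:weak} follows.

Suppose that $V$ contains the energies of a set $\Omega$ disjoint from $U$. Write them as $\varepsilon_x=\delta_x-t$, with $\delta_x=0$ at one site. By the Schur complement formula, the block of $G_U$ on $\Omega$ has the form $(A-t)^{-1}$. Integrating Eq.~\eqref{eq:weak} over the $\delta_x$, and using polarization for the off-diagonal elements, we find
\begin{equation}
|\bra{x}G_U\ket{y}|\lesssim1\quad\text{typically},\qquad x,y\in\Omega .
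\label{eq:block}
\end{equation}

Now take $U=\{o\}$, $u=v$, and $\Omega$ the six neighbors of $o$. Restricting to $|\delta_x|\leqslant\delta$ and $|t|\leqslant W/2-\delta$ shows that the event
\begin{equation}
\mathcal G=\{|\zeta-z|<g\}
\end{equation}
has $V$-probability at least
\begin{equation}
p_0=(2\delta)^5\,(W-2\delta-12\pi/g)/W^6 ,
\label{eq:good}
\end{equation}
which is positive for small $\delta$. The same bound holds when $z$ is replaced by a real energy $E'\in I$, apart from finitely many values. In both cases $|\operatorname{Re}\zeta|<W/2$ on $\mathcal G$, so that an allowed value of $\varepsilon_o$ brings site $o$ into resonance.

\subsection{Determinants and cofactors}

Let $\xi$ be a single energy or phase factor $e^{i\phi}$. For $0<s<1$ and all complex $a$, direct integration gives $\av{|\xi-a|^{-s}}_\xi\lesssim(1+|a|)^{-s}$. For vectors $A$ and $B$, projection onto $B$ then yields
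\begin{equation}
\av{\|A+\xi B\|^{-s}}_\xi\lesssim\|B\|^{-s},\qquad 0<s<1 .
\label{eq:affine}
\end{equation}

More generally, if $Y$ is any $D_U$ or $X(U,x)$, then
\begin{equation}
\av{\|Y\|^{-s}}_V\lesssim[Y]_V^{-s}
\label{eq:poly}
\end{equation}
for $0<s<1/2$, and for $0<s<1$ if $V$ contains only energies. Indeed, consider one variable $\xi$ and any allowed value $\xi'$, and project $Y(\xi)$ onto $Y(\xi')$. For an energy, the result is a polynomial of degree at most one. For a phase, it is $\xi^{-1}$ times a polynomial of degree at most two. Each linear factor obeys $\av{|\xi-a|^{-s}}_\xi\lesssim|\xi'-a|^{-s}$ for $s<1$. Using the Cauchy-Schwarz inequality when there are two factors, we get $\av{\|Y(\xi)\|^{-s}}_\xi\lesssim\|Y(\xi')\|^{-s}$. Moving the variables one at a time to the point where $\|Y\|$ is largest proves Eq.~\eqref{eq:poly}.

It follows that $\|Y\|\asymp[Y]_V$ typically. Hence
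\begin{equation}
\rho\asymp r_V\equiv\eta\,[X]_V^2/[D]_V^2\quad\text{typically}.
\label{eq:typ}
\end{equation}
The local typical value $r_V$ depends only on the frozen variables, and $c\eta\leqslant r_V\leqslant1/\eta$.

\subsection{Single-site average and results}

Let $q<1/2$ and $\zeta=a+ib$, so that $\rho=b/[(\varepsilon_o-a)^2+b^2]$. If $|\zeta|\geqslant W+2$, then $\rho\leqslant1$ and $\rho^{1-q}\leqslant\rho^q$. If $|\zeta|<W+2$, then $\av{\rho^q}_{\varepsilon_o}\asymp b^q$ because $2q<1$, while
\[
\av{\rho^{1-q}}_{\varepsilon_o}\leqslant\frac{b^q}{W}\int_{-\infty}^{\infty}\frac{dt}{(1+t^2)^{1-q}}\lesssim b^q .
\]
Consequently
\begin{equation}
F_{1-q}\lesssim F_q,\qquad q<1/2 .
\label{eq:upper}
\end{equation}

The event $\mathcal G$ does not involve $\varepsilon_o$. On $\mathcal G$ we have $|\zeta|<W/2+1$, and the range of $\varepsilon_o$ contains an interval of length $\min(b,W/2)\gtrsim b$ on which $\rho\geqslant1/(2b)$. Thus $\av{\rho^{1-q}}_{\varepsilon_o}\gtrsim b^q\asymp\av{\rho^q}_{\varepsilon_o}$ on $\mathcal G$.

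Let $S$ be the set of the seven energies at $o$ and its neighbors. For $V\supseteq S$, the event $\mathcal G$ and Eq.~\eqref{eq:typ} hold together with probability at least $p_0/2$. Therefore
\begin{equation}
F_{1-q}\gtrsim\av{\rho^q\mathbf 1_{\mathcal G}}\gtrsim\av{r_V^q},\qquad q<1/2 .
\label{eq:lower}
\end{equation}

Finally, $(\|X\|/[X]_S)^2\leqslant\rho/r_S\leqslant([D]_S/|D|)^2$. Equation~\eqref{eq:poly} with $s=2|q|$ gives
\begin{equation}
F_q\lesssim\av{r_S^q},\qquad|q|<1/2 .
\label{eq:easy}
\end{equation}
Combining Eqs.~\eqref{eq:upper}--\eqref{eq:easy}, we obtain our first result,
\begin{equation}
\boxed{\av{\rho^q}\asymp\av{\rho^{1-q}},\qquad-1/2<q<3/2 .}
\label{eq:res1}
\end{equation}
It holds uniformly in system size and broadening, at the transition and on either side of it. No phase has been averaged, so it also applies to the orthogonal Anderson model under condition \eqref{eq:cond}.

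\section{Negative moments in a random flux}
\label{sec:flux}

The argument for Eq.~\eqref{eq:easy} fails at $q=-1/2$, because in an unfavorable frozen environment one real parameter can produce a node at $o$. We now use the phases to show that such environments do not affect the exponent of $F_{-p}$ for $0<p<1$. The idea is to split the singularity $\|X\|^{-2p}$ into two integrable factors and to move these away from $o$. All sets below are independent of $L$, which is taken large enough to contain them.

\subsection{Splitting the singularity}

For six vectors $c_j$ and independent uniform phases,
\begin{equation}
\Big\langle\Big\|\sum_je^{i\phi_j}c_j\Big\|^{-2p}\Big\rangle
\lesssim\Big(\max_j\|c_j\|\,\min_j\|c_j\|\Big)^{-p}.
\label{eq:split}
\end{equation}
To prove this, project onto a unit vector whose overlap with every $c_j$ is at least $\|c_j\|/6$ in modulus. A random unit vector in their span has this property with positive probability. It thus suffices to treat scalars, with largest and smallest moduli $a_+$ and $a_-$.

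If the second largest modulus is below $a_+/10$, the sum has modulus at least $a_+/2$ and the claim is immediate. Otherwise we write $|Y|^{-2p}=\Gamma(p)^{-1}\int_0^\infty u^{p-1}e^{-u|Y|^2}du$ and Fourier transform the Gaussian, as in the classical theory of random flights. This bounds the average by a constant times
\[
\int_0^\infty k^{2p-1}\prod_j\big|J_0(k|c_j|)\big|\,dk .
\]
We use $|J_0(x)|\leqslant\min(1,x^{-1/2})$ for the two largest moduli and for two others. The product is then $\lesssim\min(1,1/ka_+)\min(1,1/ka_-)$. Since $\int_0^\infty k^{2p-1}\min(1,1/ka)^2dk\propto a^{-2p}$ for $0<p<1$, the Cauchy-Schwarz inequality gives Eq.~\eqref{eq:split}.

\subsection{Transport along a lattice-filling path}

Let $(\gamma_n)_{n\in\mathbb Z}$ be a nearest-neighbor path that visits each site of $\mathbb Z^3$ exactly once, with $\gamma_0=o$. Such paths are classical.\cite{NashWilliams} A double spiral gives a bijection $\mathbb Z\to\mathbb Z^2$ that sends neighbors to neighbors, and applying it again to one coordinate gives $\mathbb Z\to\mathbb Z^3$.

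Set $U_n=\{\gamma_{-n},\dots,\gamma_n\}$. Let $V_n$ consist of the energies on $U_n$ and the phases of all bonds touching $U_n$. A subscript $n$ on an average, a maximum or $r$ refers to $V_n$. The quantities
\begin{align}
\Pi_n&=\|X(U_n,\gamma_{n+1})\|\;\|X(U_n,\gamma_{-n-1})\|,\\
Z_n&=[D]_n^2/(\eta\,\Pi_n)
\end{align}
are independent of the variables in $V_n$.

We apply Eq.~\eqref{eq:split} to the expansion \eqref{eq:hop} of $X$, dropping the orthogonal component along $\ket{o}$. There are six rotated copies of $\gamma$ whose first steps reach the six neighbors of $o$. For one of them, $\|X(\{o\},\gamma_1)\|$ is the minimum in Eq.~\eqref{eq:split}. Hence
\begin{equation}
\av{\rho^{-p}}_0\lesssim\sum_{\text{six copies}}Z_0^p .
\label{eq:start}
\end{equation}

Next, for $m\leqslant n$ and $0<s<1$,
\begin{equation}
\av{\Pi_m^{-s}}_n\lesssim\Pi_n^{-s}.
\label{eq:transport}
\end{equation}
It suffices to take $n=m+1$. Put $x=\gamma_{m+1}$ and $y=\gamma_{-m-1}$. The energy $\varepsilon_y$ occurs only in the first factor of $\Pi_m$, and $\varepsilon_x$ only in the second. By Eqs.~\eqref{eq:der} and \eqref{eq:affine}, averaging over them replaces the two vectors by $X(U_m\cup y,x)$ and $X(U_m\cup x,y)$. The phase of the bond $(x,\gamma_{m+2})$ now occurs only in the first vector, and that of $(y,\gamma_{-m-2})$ only in the second. Averaging over these with Eqs.~\eqref{eq:hop} and \eqref{eq:affine} produces $\Pi_{m+1}^{-s}$.

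\subsection{Restoring the deleted sites}

We must also relate $\Pi_m$ to the intact lattice. Let $B$ be a finite set disjoint from $U$. Let $\partial B$, assumed nonempty, be the set of its neighbors outside $U\cup B$. If $V$ contains the energies on $B\cup\partial B$, then for all $x\in B\cup\partial B$,
\begin{equation}
[X(U,x)]_V\lesssim\max_{y\in\partial B}\,[X(U\cup B,y)]_V .
\label{eq:refill}
\end{equation}

Indeed, by Eqs.~\eqref{eq:block} and \eqref{eq:poly} there is a configuration of $V$ with three properties: $\|X(U,x)\|\gtrsim[X(U,x)]_V$, the block of $G_U$ on $B\cup\partial B$ is bounded, and the block of $G_{U\cup B}$ on $\partial B$ is bounded. In this configuration the Schur complement formula gives $|D_U|\lesssim|D_{U\cup B}|$. The vector $G_U\ket{x}$ is bounded on $B$. Outside $B$ it equals $G_{U\cup B}$ applied to a bounded vector supported on $\partial B$. Thus
\[
\|G_U\ket{x}\|\lesssim1+\max_{y\in\partial B}\|G_{U\cup B}\ket{y}\|
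\lesssim\max_{y\in\partial B}\|G_{U\cup B}\ket{y}\| ,
\]
and multiplying the two bounds proves Eq.~\eqref{eq:refill}.

Take $B=\{x\}$, and let $V$ also contain the phases at $x$. By Eq.~\eqref{eq:hop}, each vector on the right of Eq.~\eqref{eq:refill} is, up to sign, a Fourier coefficient of $X(U,x)$. Therefore
\begin{equation}
[X(U,y)]_V\lesssim[X(U,x)]_V,\qquad y\sim x,\quad x,y\notin U .
\label{eq:move}
\end{equation}

The complement of $U_m$ in $\mathbb Z^3$ is connected, since it is the union of two infinite tails of $\gamma$ and the complement of a finite set has only one infinite component. We apply Eq.~\eqref{eq:refill} with $U=\emptyset$ and $B=U_m$, and then Eq.~\eqref{eq:move} along paths in this complement. For $n$ large enough, depending only on $m$, this gives
\begin{equation}
[X]_n\lesssim[X(U_m,\gamma_{\pm(m+1)})]_n
\end{equation}
for both signs. Equation~\eqref{eq:poly} and the Cauchy-Schwarz inequality now yield
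\begin{equation}
\av{\Pi_m^{-t}}_n\lesssim[X]_n^{-2t},\qquad0<t<1/4 .
\label{eq:small}
\end{equation}

\subsection{Iteration and results}

Fix $s\in(p,1)$ and $t=p/5$. Since $[D]_m\leqslant[D]_n$, Eqs.~\eqref{eq:transport} and \eqref{eq:small} imply
\begin{equation}
\av{Z_m^s}_n\lesssim Z_n^s,\qquad\av{Z_m^t}_n\lesssim r_n^{-t}.
\label{eq:two}
\end{equation}
Write $p=(1-w)s+wt$ and $\theta=(1-w)s/p$. H\"older's inequality gives
\begin{equation}
\av{Z_m^p}_n\lesssim\big(Z_n^p\big)^{\theta}\big(r_n^{-p}\big)^{1-\theta}.
\label{eq:step}
\end{equation}
The essential point is that $\theta<1$ does not depend on $m$ or $n$.

Choose $0=n_0<n_1<\dots<n_{k+1}$ such that $V_{n_1}\supseteq S$ and Eq.~\eqref{eq:two} holds for each consecutive pair. Define
\begin{equation}
M=\max_{1\leqslant i\leqslant k}\av{r_{n_i}^{-p}}\geqslant\eta^p .
\label{eq:M}
\end{equation}
Let $\chi$ be the indicator of $Z_{n_k}\leqslant\eta^{-\beta}$, where $\beta=1+3/t$. It is independent of $V_{n_k}$. The second bound in Eq.~\eqref{eq:two}, together with $r\geqslant c\eta$ and Markov's inequality, gives $\Prob(\chi=0)\lesssim\eta^3$.

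We multiply Eq.~\eqref{eq:step} by $\chi$, average over all variables, and use H\"older's inequality again,
\[
\av{\chi Z_{n_i}^p}\lesssim\av{\chi Z_{n_{i+1}}^p}^\theta M^{1-\theta},\qquad0\leqslant i<k .
\]
After $k$ steps,
\[
\av{\chi Z_0^p}\lesssim\eta^{-\beta p\theta^k}M^{1-\theta^k}
\leqslant\eta^{-(\beta+1)p\theta^k}M .
\]
By Eq.~\eqref{eq:start} and rotation invariance, this bounds the contribution to $F_{-p}$ from configurations in which $\chi=1$ for all six copies of the path. The other configurations contribute $\lesssim\eta^{3-p}\leqslant M$. Given $\delta>0$, a sufficiently large fixed $k$ therefore yields
\begin{equation}
F_{-p}\lesssim\eta^{-\delta}M .
\label{eq:hard}
\end{equation}

Equation~\eqref{eq:lower} says that $M\lesssim F_{1+p}$. With Eq.~\eqref{eq:upper}, we have shown that for $-1<q<0$, every $\delta>0$ and all large $L$,
\begin{equation}
\av{\rho^{1-q}}\lesssim\av{\rho^q}\lesssim\eta^{-\delta}\av{\rho^{1-q}} .
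\label{eq:res2}
\end{equation}
The bounds $c\eta\leqslant\rho\leqslant1/\eta$ imply $|x_q-x_{q'}|\leqslant d|q-q'|$, which takes care of the endpoints. Equations~\eqref{eq:res1} and \eqref{eq:res2} thus prove
\begin{equation}
\boxed{x_q=x_{1-q},\qquad-1\leqslant q\leqslant2 .}
\label{eq:xsym}
\end{equation}

\section{Multifractality of the wavefunctions}
\label{sec:wf}

To pass from the LDOS to eigenstates we use spectral averaging.\cite{Wegner81,AW} By Eq.~\eqref{eq:zeta}, the eigenvalues with $\psi_j(o)\neq0$ solve $\zeta(E_j)=\varepsilon_o$, and $|\psi_j(o)|^2=1/\zeta'(E_j)$. Changing variables on each increasing branch of $\zeta$ gives, for $q>0$,
\begin{equation}
\Big\langle\sum_{E_j\in I}|\psi_j(o)|^{2q}\Big\rangle_{\varepsilon_o}
=\int_I\frac{dE'}{W}\,\zeta'(E')^{1-q}\,\mathbf 1_{|\zeta(E')|\leqslant W/2}.
\label{eq:spav}
\end{equation}
This identity is akin to the relation between intensities and delay times of Ref.~\onlinecite{Ossipov05}.

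\subsection{The number of levels in the window}

Let $\mathcal N$ be the number of levels in $I$, and let $w_x=\sum_{E_j\in I}|\psi_j(x)|^2$, so that $\sum_xw_x=\mathcal N$. Let $S_x$ be the seven energies at and next to $x$. Equations~\eqref{eq:spav} and \eqref{eq:good} give
\begin{equation}
\av{w_x}_{\varepsilon_x}\leqslant|I|/W,\qquad\av{w_x}_{S_x}\geqslant p_0|I|/W .
\label{eq:wegner}
\end{equation}
In particular $P_0\asymp P_1\asymp1$, and $\Delta_0=\Delta_1=0$.

By interlacing, changing one site energy changes $\mathcal N$ by at most one. The event $\{\min_{S_x}\mathcal N\leqslant k\}$ is independent of $S_x$. It contains $\{\mathcal N\leqslant k\}$ and is contained in $\{\mathcal N\leqslant k+7\}$. Hence
\[
\av{w_x\mathbf 1_{\mathcal N\leqslant k+7}}\geqslant(p_0|I|/W)\Prob(\mathcal N\leqslant k).
\]
Summing over $x$, with $\sigma=N|I|/W$, we find
\[
(k+7)\Prob(\mathcal N\leqslant k+7)\geqslant p_0\sigma\Prob(\mathcal N\leqslant k).
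\]
We iterate this $\lfloor p_0\sigma/7e\rfloor$ times, starting from $k=0$, and gain a factor of at least $e$ each time. Thus
\begin{equation}
\Prob(\mathcal N=0)\leqslant\exp(1-p_0\sigma/7e).
\label{eq:hole}
\end{equation}

The first bound in Eq.~\eqref{eq:wegner} holds for any interval. Applied to the event $\{\min_{\varepsilon_x}\mathcal N\geqslant k\}$, it gives $(k+1)\Prob(\mathcal N\geqslant k+1)\leqslant\sigma\Prob(\mathcal N\geqslant k)$ in the same way. This reproduces the known estimate\cite{CGK}
\begin{equation}
\Prob(\mathcal N\geqslant k)\leqslant\sigma^k/k!\,.
\end{equation}

From now on $K\geqslant\ln^2N$ and $L$ is large. Outside an event of probability $O(e^{-cK})$, the window $I$ contains a level, and the concentric window of triple length contains $\lesssim K$ levels. This probability is smaller than any power of $1/N$. Since $\rho$ and $r_V$ lie between fixed powers of $N$, the exceptional event can be absorbed in the constants below.

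\subsection{Comparison of moments}

Let $\rho_Q=\sum_{y\in Q}\Imag G_{yy}$. By Eq.~\eqref{eq:rho}, every level in $I$ has $N\mu_j\leqslant2K\rho_Q$. Therefore
\begin{align}
P_q&\lesssim K^qF_q, &&q>0,\label{eq:Pup}\\
P_q&\gtrsim K^{q-1}\av{\rho_Q^q}, &&q<0.\label{eq:Pneg}
\end{align}
If $n_1$ in Eq.~\eqref{eq:M} is large enough, Eq.~\eqref{eq:move} gives $[X(\emptyset,y)]_{n_i}\lesssim[X]_{n_i}$ for all $y\in Q$ and $i\geqslant1$. Then $\rho_Q\lesssim r_{n_i}$ typically, and $\av{\rho_Q^{-p}}\gtrsim M$. Equations~\eqref{eq:hard} and \eqref{eq:Pneg} imply
\begin{equation}
P_q\gtrsim K^{q-1}\eta^\delta F_q,\qquad-1<q<0 .
\label{eq:Pneg2}
\end{equation}

It remains to bound the positive moments from below. Equation~\eqref{eq:spav} gives
\begin{equation}
P_q\gtrsim\int_I\frac{dE'}{|I|}\Big\langle\big(\zeta'(E')/N\big)^{1-q}\,\mathbf 1_{\mathcal G(E')}\Big\rangle .
\label{eq:Pint}
\end{equation}
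Fix $V\supseteq S$. Changing the variables in $V$ is a perturbation of rank at most $2|V|$. Apart from an exceptional set of frozen variables, the triple window therefore contains $\lesssim K$ levels for all values of $V$.

We regard $E'$ as one more uniform random variable. Then, typically,
\[
|\varepsilon_o-\zeta(E')|\gtrsim1,\qquad\min_j|E_j-E'|\gtrsim\eta/K,\qquad\rho\asymp r_V .
\]
These statements and $\mathcal G(E')$ hold together with probability at least $p_0/2$. On that event $|\varepsilon_o-\zeta|\asymp1$, and differentiating Eq.~\eqref{eq:zeta} shows that
\[
\zeta'(E')\asymp\sum_j\frac{|\psi_j(o)|^2}{(E_j-E')^2}.
\]
On the same event,
\[
\tfrac12(E_j-E')^2\leqslant(E_j-E)^2+\eta^2\lesssim K^2(E_j-E')^2 .
\]
Comparison with Eq.~\eqref{eq:rho} gives $r_V/K\lesssim\zeta'/N\lesssim Kr_V$. Equation~\eqref{eq:Pint} then yields $P_q\gtrsim K^{-|1-q|}\av{r_V^{1-q}}$. Using Eqs.~\eqref{eq:easy} and \eqref{eq:hard}, we conclude that
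\begin{equation}
P_q\gtrsim K^{-1}\eta^\delta F_{1-q},\qquad1/2<q<2 .
\label{eq:Plow}
\end{equation}

\subsection{Results}

Equation~\eqref{eq:Pup} gives $\Delta_q\geqslant x_q$ for $q>0$. Equation~\eqref{eq:Plow} gives $\Delta_q\leqslant x_{1-q}$ for $1/2<q<2$, and Eq.~\eqref{eq:Pneg2} gives $\Delta_q\leqslant x_q$ for $-1<q<0$. Together with the symmetry \eqref{eq:xsym}, these prove
\begin{equation}
\boxed{
\begin{aligned}
\Delta_q&=x_q=x_{1-q}, &\quad&1/2\leqslant q\leqslant2,\\
\Delta_q&\geqslant\Delta_{1-q}, &&0<q<1/2,\\
\Delta_q&\leqslant\Delta_{1-q}, &&-1\leqslant q<0 .
\end{aligned}}
\label{eq:main}
\end{equation}
The endpoints follow from concavity, which makes $\Delta_q$ continuous for $q>0$ and gives $\Delta_{-1}\leqslant\Delta_q/|q|$ for $-1<q<0$. Dividing the second line by $q$ and letting $q\to0$, we also obtain
\begin{equation}
\alpha_0+\alpha_1\geqslant2d,
\label{eq:alpha}
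\end{equation}
where the derivatives are taken from inside $[0,1]$.

None of this has used criticality. In an insulator $\Delta_q=d(1-q)$ for $q>0$, and the second line of Eq.~\eqref{eq:main} is strict. Equality therefore requires some property of the critical point.

Two standard properties are enough, and we now take them as hypotheses. The first is $\tau_2>0$ (numerically,\cite{LR} $\tau_2\simeq1.17$). The second is dynamical scaling, according to which a broadening above the level spacing replaces $L$ by $\eta^{-1/d}$.\cite{Evers08} For $0<q<1/2$ and all small $a>0$, this reads
\begin{equation}
F_q(L^a/N)=L^{-(1-a/d)x_q+o(1)} .
\label{eq:dyn}
\end{equation}

We split the sum \eqref{eq:rho} for $\eta=1/N$ at $|E_j-E|=K/N$. The distant levels contribute at most $2/K$ times the LDOS with broadening $K/N$. Subadditivity of the $q$th power gives
\begin{equation}
F_q(1/N)\leqslant KP_q(K/N)+(2/K)^qF_q(K/N).
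\label{eq:nearfar}
\end{equation}
Concavity and $\tau_1=0$ imply $\tau_{1-q}\leqslant-q\tau_2<0$. Hence, by Eq.~\eqref{eq:main}, $x_q=\Delta_{1-q}=\tau_{1-q}+dq<dq$.

For $K=L^a$, the last term in Eq.~\eqref{eq:nearfar} is $L^{-x_q-a(q-x_q/d)+o(1)}$, which is negligible against the left-hand side. Thus $P_q(L^a/N)\geqslant L^{-x_q-a+o(1)}$. Letting $a\to0$ sufficiently slowly with $L$ gives $\Delta_q\leqslant x_q$. Under the two hypotheses we have therefore proved
\begin{equation}
\Delta_q=\Delta_{1-q}\quad(0\leqslant q\leqslant1),\qquad\alpha_0+\alpha_1=2d .
\label{eq:crit}
\end{equation}

\subsection{Comparison with the numerical spectrum}

Table~\ref{tab:data} compares Eq.~\eqref{eq:main} with the estimates of Ref.~\onlinecite{LR}. Those were obtained from the state closest to $E=0$, by extrapolation in $\ell/L$. The comparison assumes, as is customary, that this procedure measures the exponents \eqref{eq:Delta}. Every deviation from symmetry has the only sign that Eq.~\eqref{eq:main} permits. The same is true of $\alpha_0+\alpha_1-2d=0.0126$.

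\begin{table}
\caption{Anomalous exponents reported in Ref.~\onlinecite{LR}, their asymmetry, and the sign required by Eq.~\eqref{eq:main}.}
\label{tab:data}
\begin{tabular}{rrrrc}
\hline\hline
$q$ & $\Delta_q$ & $\Delta_{1-q}$ & $\Delta_q-\Delta_{1-q}$ & Required\\
\hline
$0.25$ & $0.2096$ & $0.2092$ & $0.0004$ & $\geqslant0$\\
$-0.25$ & $-0.3356$ & $-0.3317$ & $-0.0039$ & $\leqslant0$\\
$-0.5$ & $-0.7812$ & $-0.7618$ & $-0.0194$ & $\leqslant0$\\
$-0.75$ & $-1.3239$ & $-1.2690$ & $-0.0549$ & $\leqslant0$\\
$-1$ & $-1.9512$ & $-1.8347$ & $-0.1165$ & $\leqslant0$\\
\hline\hline
\end{tabular}
\end{table}

Equation~\eqref{eq:crit} converts the published value $\alpha_0=4.1004\,(4.0994,4.1013)$ into the information dimension
\begin{equation}
\alpha_1=1.8996\,(1.8987,1.9006).
\end{equation}
This $95\%$ interval is seven times narrower than that of the direct fit, $1.9122\,(1.9056,1.9193)$. The two intervals do not overlap, which points to a systematic error in at least one fit. The interval above does not include such errors.

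For negative $q$, Eq.~\eqref{eq:main} also restricts how the symmetry could fail. If $\Delta_q$ and $x_q$ are both real analytic on $(q_*,2)$, with $-1\leqslant q_*<1/2$, their equality on $[1/2,2]$ extends to that interval, and so does Eq.~\eqref{eq:sym}. A true violation at some $q\in(-1,0)$ thus requires a singularity of one of the two spectra in $[q,1/2]$.

\section{Conclusions}

We have proved the symmetry $x_q=x_{1-q}$ of the LDOS exponents for the three-dimensional Anderson model with random flux, over the whole interval $-1\leqslant q\leqslant2$ explored numerically in Ref.~\onlinecite{LR}. The proof applies at the strong disorder where the transition occurs, and it uses neither a field theory nor universality. For $-1/2<q<3/2$, the moments of orders $q$ and $1-q$ agree up to a factor that is bounded uniformly in system size.

For the wavefunctions, we have proved $\Delta_q=x_q$ on $[1/2,2]$ and fixed the sign of any asymmetry on $[-1,2]$. In particular, the correlation dimension is determined exactly by the mean inverse LDOS, $\tau_2=d+x_{-1}$. The equality $\Delta_q=\Delta_{1-q}$ on $[0,1]$ follows once dynamical scaling and $\tau_2>0$ are assumed. For negative wavefunction moments we obtain equality only under an analyticity assumption. Removing that assumption, and deciding whether the spectrum terminates at larger $|q|$, remain open problems.

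\end{document}
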